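\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\M{\mathcal M}

\title{Boas' problem on Hankel transforms:\\ all exponents and arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{flushleft}
\small{AMS 2020 Primary subject classification: 42A38, 26D15. Secondary: 26A48, 44A15.}
\end{flushleft}

\section*{Abstract}
We determine, up to constants, the norm $\|y^{1/p'-1/q}H_\alpha f\|_{L^q}$ of the Hankel transform of a complex-valued general monotone function for all $0<p<\infty$ and $0<q\le\infty$, including the critical values of $p$. No norm is assumed finite in advance. We also characterize the pairs of weights for which Boas' equivalence holds. Lorentz norms and Fourier transforms are treated as well.

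\section{Introduction}
When the coefficients of $f(x)=\sum_{n\ge1}c_n\cos nx$ decrease to zero, they determine the size of $f$. By a theorem of Hardy and Littlewood \cite[Ch.~XII]{Zy},
\[
\int_0^{2\pi}|f(x)|^q\,dx\asymp\sum_{n=1}^\infty n^{q-2}c_n^q,\qquad 1<q<\infty .
\]
We write $X\lesssim Y$ if $X\le cY$ with an inessential constant $c$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Both sides may be infinite. Boas \cite{Boas} conjectured a version of this theorem with power weights for sine and cosine transforms of monotone functions, and Sagher \cite{Sa} proved it.

Monotonicity has since been relaxed. A function $f:\R_+=(0,\infty)\to\C$, locally of bounded variation, is \emph{general monotone}, $f\in GM$, if for some $C>0$ and $\lambda>1$
\begin{equation}\label{GM}
\int_x^{2x}|df(t)|\le C\int_{x/\lambda}^{\lambda x}\frac{|f(t)|}{t}\,dt,\qquad x>0 .
\end{equation}
For nonnegative general monotone functions, Boas' equivalence was proved in \cite{LT08} for sine and cosine transforms, in \cite{GLT} for radial Fourier transforms, and in \cite{DGT} for the Hankel transform
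\[
H_\alpha f(y)=\lim_{R\to\infty}\int_0^R f(x)\sqrt{xy}\,J_\alpha(xy)\,dx,\qquad \alpha\ge-1/2 .
\]
Liflyand and Tikhonov \cite{LT12} treated Muckenhoupt weights in the trigonometric case. The sign restriction was removed by Dyachenko, Mukanov and Tikhonov \cite{DMT} for series, and by Debernardi for Hankel transforms. Throughout, $1/p'=1-1/p$, also when $p\le1$. The Lorentz quasinorm is $\|f\|_{L^{p,q}}=\|x^{1/p-1/q}f^*\|_{L^q}$, where $f^*$ is the decreasing rearrangement.

\begin{thmletter}[\cite{De}]\label{A}
Let $f\in GM$ be real-valued and $1\le q\le\infty$. Then
\[
\|y^{1/p'-1/q}H_\alpha f\|_{L^q}\asymp\|x^{1/p-1/q}f\|_{L^q}\quad\text{if }\ \frac1{\alpha+3/2}<p<\infty,
\]
and $\|H_\alpha f\|_{L^{p',q}}\asymp\|f\|_{L^{p,q}}$ if $1<p<\infty$.
\end{thmletter}

Two recent papers deal with complex values. Mukanov and Nursultanov \cite{MN} prove the Hardy--Littlewood theorem for complex sequences whose variation is dominated by signed averages taken over all scales. Tokmagambetov \cite{To} proves Boas' equivalence for the Fourier transform on $\R^d$ with product power weights, in the range corresponding to $1<p,q<\infty$. In one dimension his class is the two-sided version of
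\begin{equation}\label{tail}
\int_x^\infty|df(t)|\le C\int_{x/\lambda}^\infty\frac{|f(t)|}{t}\,dt,\qquad x>0 .
\end{equation}
He assumes that the weighted norm of $f$ is finite or that $f\in L^1$, and leaves the converse implication open for nonintegrable $f$.

Our purpose is to remove the restrictions on $p$, $q$ and the values of $f$ from the weighted part of Theorem~\ref{A}, and then to find all weights for which the equivalence is true. Fix $\alpha\ge-1/2$ and put
\[
a=\alpha+\tfrac32,\qquad a_j=a+2j,\qquad P_jf(x)=x^{-a_j}\int_0^xt^{a_j-1}f(t)\,dt\qquad(j=0,1,\dots).
\]
We call $f:\R_+\to\C$ \emph{admissible} if it is locally of bounded variation, tends to zero at infinity, and
\[
\int_0^1t^{a-1}|f(t)|\,dt+\int_1^\infty|df(t)|<\infty .
\]
This is the usual condition ensuring that $H_\alpha f$ exists. It holds for the functions of Theorem~\ref{A} that have finite norm \cite[Section~4.1]{De}. For $b>0$, we write $f\in GM_b$ if $f$ is locally of bounded variation, $\int_0^1t^{b-1}|f(t)|\,dt<\infty$, and
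\begin{equation}\label{GMb}
\int_x^{2x}|df(t)|\le C\int_0^\infty\min\{1,(t/x)^b\}\frac{|f(t)|}{t}\,dt,\qquad x>0 .
\end{equation}
The right-hand side is not required to be finite. An admissible function satisfying \eqref{GM} or \eqref{tail} belongs to $GM_b$ for every $b\ge a$, so for such functions the condition $b>1/p$ below is no restriction. The function $\chi_{(0,1]}+\sum_{n\ge1}2^{-nb}\chi_{[2^n,2^n+1]}$ belongs to $GM_b$ and satisfies neither \eqref{GM} nor \eqref{tail}.

In the first two theorems the constants depend only on $\alpha,p,q,b$ and $C$.

\begin{theorem}\label{T1}
Let $0<p<\infty$, $0<q\le\infty$ and $b>1/p$. For every admissible complex-valued $f\in GM_b$,
\begin{equation}\label{main}
\|y^{1/p'-1/q}H_\alpha f\|_{L^q}\asymp\|x^{1/p-1/q}f\|_{L^q}+\sum_{j:\ a_j\le1/p}\|x^{1/p-1/q}P_jf\|_{L^q}.
\end{equation}
If $1/p\notin\{a_0,a_1,\dots\}$, the left-hand side is finite if and only if $x^{1/p-1/q}f\in L^q$ and $\int_0^\infty t^{a_j-1}f(t)\,dt=0$ whenever $a_j<1/p$. In that case the sum in \eqref{main} may be omitted.
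\end{theorem}

The sum is empty exactly when $p$ lies in the range of Theorem~\ref{A}. At the critical values $1/p=a_j$ it cannot be omitted even if the moments vanish, and \eqref{main} is false for $1/p\le0$; see Remark~\ref{sharp}.

\begin{theorem}\label{T2}
Let $1<p<\infty$, $0<q\le\infty$ and $b>1/p$. For every admissible complex-valued $f\in GM_b$,
\[
\|H_\alpha f\|_{L^{p',q}}\asymp\|f\|_{L^{p,q}}\asymp\|x^{1/p-1/q}f\|_{L^q}.
\]
\end{theorem}

For $f\in GM$ and $q\ge1$, the second equivalence is due to Booton \cite{Bo}.

Arbitrary weights may vanish on large sets. For them we use the qualitative assumption that, for some $\varepsilon=\varepsilon(f)>0$,
\begin{equation}\label{decay}
f(x)=O(x^{\varepsilon-a})\quad(x\to0),\qquad f(x)=O(x^{-\varepsilon})\quad(x\to\infty).
\end{equation}
Functions in $GM$ or $GM_a$ that satisfy \eqref{decay} are admissible.

\begin{theorem}\label{T3}
Let $0<q<\infty$, and let $u,v\ge0$ be locally integrable on $\R_+$, with $v$ not almost everywhere zero. Put $\widetilde u(x)=x^{q-2}u(1/x)$. The following are equivalent.
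\begin{enumerate}
\item[\textnormal{(i)}] The relation
\begin{equation}\label{two}
\int_0^\infty|H_\alpha f(y)|^qu(y)\,dy\asymp\int_0^\infty|f(x)|^qv(x)\,dx
\end{equation}
holds for all real-valued $f\in GM$ satisfying \eqref{decay}, with constants that depend on $f$ only through $C$ and $\lambda$ in \eqref{GM}.
\item[\textnormal{(ii)}] Relation \eqref{two} holds for all complex-valued $f\in GM_a$ satisfying \eqref{decay}, with constants that depend on $f$ only through $C$ in \eqref{GMb}.
\item[\textnormal{(iii)}] For every $\rho>1$, with constants that may depend on $\rho$ but not on $x>0$,
\[
\int_x^{\rho x}\widetilde u(t)\,dt\asymp\int_x^{\rho x}v(t)\,dt\asymp\int_0^\infty\min\{1,(x/t)^{aq}\}\,v(t)\,dt .
\]
\end{enumerate}
\end{theorem}

Condition (iii) holds if $aq>1$ and $\widetilde u=v$ is the restriction of an even Muckenhoupt $A_{aq}$ weight. For $\alpha=\mp1/2$ these are the classes $A_q$ and $A_{2q}$ of \cite{LT12}. For such weights \eqref{decay} can be replaced by admissibility (Remark~\ref{muck}). Condition (iii) allows much rougher weights. For instance, let $E=2E$ be a measurable set of positive measure, $0<s<a$, and $\widetilde u=v=x^{sq-1}\chi_E$. Then (iii) holds precisely when $E$ meets every interval of $\R_+$ in a set of positive measure.

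We record two consequences for the Fourier transform $\widehat f(y)=\lim_{R\to\infty}\int_{|x|<R}f(x)e^{ix\cdot y}\,dx$.

\begin{corollary}\label{C1}
Let $0<p<\infty$, $0<q\le\infty$ and $b>1/p$. Let $f:\R\to\C$ be such that $f_\pm(t)=f(\pm t)$, $t>0$, are admissible for $\alpha=-1/2$. Assume the conditions defining $GM_b$, with $|f_+|+|f_-|$ and $|df_+|+|df_-|$ in place of $|f|$ and $|df|$. Then
\[
\big\||y|^{1/p'-1/q}\widehat f\big\|_{L^q(\R)}\asymp\big\||x|^{1/p-1/q}f\big\|_{L^q(\R)}+\sum_{1\le l\le1/p}\Big\|x^{1/p-1/q-l}\int_{-x}^xt^{l-1}f(t)\,dt\Big\|_{L^q(\R_+)}.
\]
If $p>1$, both sides are also equivalent to $\|f\|_{L^{p,q}(\R)}$ and to $\|\widehat f\|_{L^{p',q}(\R)}$.
\end{corollary}

In particular, the converse left open in \cite{To} holds in dimension one. We do not consider the product setting of that paper in higher dimensions.

\begin{corollary}\label{C2}
Let $0<q<\infty$, $\beta>\frac dq-\frac{d+1}2$ and $\gamma=\beta+d-\frac{2d}q$. Let $f(x)=f_0(|x|)$ on $\R^d$, where $t^{(d-1)/2}f_0(t)$ is a complex-valued $GM$ function, admissible for $\alpha=d/2-1$. Then, with norms in $L^q(\R^d)$,
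\[
\big\||y|^{-\beta}\widehat f\big\|\asymp\big\||x|^\gamma f\big\|+\sum_{0\le2j\le\beta-d/q}\Big\||x|^{\gamma-d-2j}\int_{|z|<|x|}|z|^{2j}f(z)\,dz\Big\| .
\]
\end{corollary}

Section~\ref{S2} collects the facts we need about Bessel functions and Hankel transforms. Section~\ref{S3} contains our main tool, Theorem~\ref{key}, which bounds $f$ by the \emph{minima} of its transform on short intervals. Section~\ref{S4} shows that the growth hypothesis of that theorem follows from the finiteness of either norm. The results above are proved in Section~\ref{S5}.

\section{Preliminaries}\label{S2}
\subsection{Bessel functions}
Put $k(z)=\sqrt zJ_\alpha(z)$ and $K(z)=\int_0^zk(t)\,dt$. We use the following classical facts \cite[Chs.~III and VII]{Wa}. First,
\begin{equation}\label{series}
k(z)=\sum_{j\ge0}c_jz^{a_j-1},\qquad c_j=\frac{(-1)^j}{2^{\alpha+2j}j!\,\Gamma(\alpha+j+1)}\ne0 .
\end{equation}
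As $z\to\infty$, the derivative $k'$ is bounded, and
\[
k(z)=\sqrt{2/\pi}\cos(z-\theta)+cz^{-1}\sin(z-\theta)+O(z^{-2})
\]
with real constants $\theta$ and $c$. Hence
\begin{equation}\label{Kasy}
K(z)=\mathrm{const}+\sqrt{2/\pi}\sin(z-\theta)+O(1/z),\qquad z\to\infty,
\end{equation}
and
\begin{equation}\label{kest}
|k(z)|\lesssim\min\{1,z^{a-1}\},\qquad |K(z)|\lesssim\min\{1,z^a\},\qquad z>0 .
\end{equation}
With $\mathcal L=-d^2/dt^2+(\alpha^2-\frac14)t^{-2}$, Bessel's equation reads $\mathcal L[k(ty)]=y^2k(ty)$. Thus, for $\varphi\in C_c^\infty(\R_+)$,
\begin{equation}\label{test}
|H_\alpha\varphi(y)|\lesssim y^{-2l}\|\mathcal L^l\varphi\|_{L^1},\qquad l=0,1,\dots
\end{equation}
For such $\varphi$, Hankel's inversion theorem \cite[\S14.4]{Wa} gives $H_\alpha H_\alpha\varphi=\varphi$.

\subsection{Hankel transforms of admissible functions}
Let $f$ be admissible. Integration by parts shows that $H_\alpha f(y)$ exists for all $y>0$ and that, for every $R>0$,
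\begin{equation}\label{parts}
H_\alpha f(y)=\int_0^Rf(t)k(ty)\,dt-\frac1y\Big(f(R)K(Ry)+\int_R^\infty K(ty)\,df(t)\Big).
\end{equation}
It is convenient to work with
\[
Tf(x)=x^{-1}H_\alpha f(1/x).
\]
Like the operators $P_j$, the operator $T$ commutes with dilations. By \eqref{kest} and \eqref{parts} with $R=1$, the function $Tf$ is continuous and
\begin{equation}\label{crude}
Tf(x)=O(1+x^{-a}).
\end{equation}
Constants in the $O$-notation are allowed to depend on $f$.

\begin{lemma}\label{pars}
If $f$ is admissible and $\varphi\in C_c^\infty(\R_+)$, then $\big|\int_0^\infty f\varphi\big|\le\int_0^\infty|H_\alpha f|\,|H_\alpha\varphi|$.
\end{lemma}
\begin{proof}
The function $\psi=H_\alpha\varphi$ is $O(y^{a-1})$ at zero and decreases rapidly at infinity. We claim that
\[
\Lambda=\sup_{t,\eta>0}\Big|\int_\eta^\infty K(ty)\psi(y)\frac{dy}y\Big|<\infty .
\]
If $a>1$, this holds because $\psi(y)/y$ is integrable. If $a=1$, then $K(z)=\sqrt{2/\pi}\sin z$ and $\psi$ is the restriction of a Schwartz function. The claim then follows by integrating by parts, since $\int_0^z\frac{\sin t}t\,dt$ is bounded.

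Let $R$ lie to the right of the support of $\varphi$, and let $F_R(y)$ be the first integral in \eqref{parts}. By \eqref{kest}, Fubini's theorem and inversion, $F_R\psi\in L^1$ and $\int F_R\psi=\int f\varphi$. By \eqref{parts} and $|f(R)|\le\int_R^\infty|df|$,
\[
\Big|\int_\eta^\infty F_R\psi\Big|\le\int_0^\infty|H_\alpha f|\,|\psi|+2\Lambda\int_R^\infty|df| .
\]
Let $\eta\to0$ and then $R\to\infty$.
\end{proof}

\section{General monotone functions}\label{S3}
For an admissible $f$ and $n\in\Z$, put $\Delta_n=[2^n,2^{n+1}]$ and
\begin{align*}
A_n&=\sup_{\Delta_n}|f|+\int_{\Delta_n}|df|,& L_n&=2^{-n}\int_{\Delta_n}|f|,\\
B_n&=\sup_{\Delta_n}|Tf|,& D_n&=2^{-n}\int_{\Delta_n}|Tf| .
\end{align*}
Given $N\in\N$, divide $\Delta_n$ into closed intervals $\Delta_{n,1},\dots,\Delta_{n,N}$ of equal length, and set
\[
\mu_n^N(g)=\max_{1\le i\le N}\ \inf_{\Delta_{n,i}}|g| .
\]
Thus $|g|\ge\mu_n^N(g)$ everywhere on one of these intervals.

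For nonnegative sequences $\xi=(\xi_n)_{n\in\Z}$ and $\gamma>0$, let
\[
(S_\gamma\xi)_n=\sum_{l\in\Z}\min\{1,2^{l\gamma}\}\,\xi_{n+l}.
\]
Inequalities between sequences are meant termwise. Since $\sup_{\Delta_n}|f|\le L_n+\int_{\Delta_n}|df|$, the condition $f\in GM_b$ gives
\begin{equation}\label{dGM}
A\lesssim S_bL,\qquad \sum_{n<0}2^{nb}L_n<\infty .
\end{equation}
Our estimates use general monotonicity only through \eqref{dGM}.

Fix $b>0$. For $0<\varepsilon\le b/2$ define
\[
\omega_\varepsilon(l)=\min\{2^{l\varepsilon},2^{l(b-\varepsilon)}\},\qquad(\M_\varepsilon\xi)_n=\sup_{l\in\Z}\omega_\varepsilon(l)\,\xi_{n+l}.
\]
We call $\xi$ \emph{$\varepsilon$-tame} if $\xi_n=O(1/\omega_\varepsilon(n))$. Equivalently, all terms of $\M_\varepsilon\xi$ are finite. This property persists when $\varepsilon$ decreases. We call $\xi$ \emph{tame} if it is $\varepsilon$-tame for some $\varepsilon$.

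\begin{theorem}\label{key}
Let $f\in GM_b$ be admissible and let $L$ be $\varepsilon$-tame. There is $N\in\N$ such that
\[
\M_\varepsilon A\lesssim\M_\varepsilon\mu^N(f),\qquad \M_\varepsilon A+\M_\varepsilon B\lesssim\M_\varepsilon\mu^N(Tf).
\]
The number $N$ and the constants depend only on $\alpha,b,\varepsilon$ and $C$.
\end{theorem}

The operator $\M_\varepsilon$ takes the place of the good and bad dyadic scales of \cite{DT,DMT,De}. The proof rests on two lemmas, neither of which assumes any monotonicity. In the first we subtract part of the power series of the kernel, as is done for functions with vanishing moments in \cite{SW,De20}. Put
\[
\kappa_N(l)=\min\{1,2^l/N\}\quad(l\ge0),\qquad\kappa_N(l)=2^{lb}/N\quad(l<0).
\]

\begin{lemma}\label{expand}
Let $f$ be admissible and let $\nu\ge0$ be an integer. Then
\begin{align}
B_n&\lesssim\sum_{j<\nu}\inf_{\Delta_n}|P_jf|+(S_{a_\nu}A)_n,\label{up}\\
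\sum_{j<\nu}\sup_{\Delta_n}|P_jf|&\lesssim B_n+(S_{a_\nu}A)_n .\label{mom}
\end{align}
Moreover, for all $N\ge N_0(\alpha,b)$,
\begin{equation}\label{osc}
B_n\le2\mu_n^N(Tf)+c_{\alpha,b}\sum_{l\in\Z}\kappa_N(l)A_{n+l}.
\end{equation}
\end{lemma}
\begin{proof}
By dilation we may take $n=0$. Let $k_\nu(z)=k(z)-\sum_{j<\nu}c_jz^{a_j-1}$. By \eqref{series},
\[
|k_\nu(z)|+z|k_\nu'(z)|\lesssim z^{a_\nu-1},\qquad 0<z\le1 .
\]
Formula \eqref{parts} with $R=1$ gives $Tf=Q+U$ on $[1,2]$, where
\begin{align*}
Q(x)&=\sum_{j<\nu}c_jP_jf(1)\,x^{-a_j},\\
U(x)&=\frac1x\int_0^1f(t)k_\nu(t/x)\,dt-f(1)K(1/x)-\int_1^\infty K(t/x)\,df(t).
\end{align*}
All suprema in this proof are over $[1,2]$. Splitting the integrals dyadically, we get $\sup|U|\lesssim(S_{a_\nu}A)_0$. The functions $c_jx^{-a_j}$ are linearly independent, so
\[
\sup|Q'|\lesssim\sum_{j<\nu}|P_jf(1)|\asymp\sup|Q| .
\]
Also $|x^{a_j}P_jf(x)-P_jf(1)|\lesssim A_0$ on $[1,2]$. These estimates prove \eqref{up} and \eqref{mom}.

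For \eqref{osc}, take the least $\nu$ with $a_\nu\ge b$. Let $x,x'\in[1,2]$ with $|x-x'|\le1/N$. By \eqref{kest}, $|K(t/x)-K(t/x')|\lesssim\min\{1,t/N\}$. Together with the bound for $k_\nu$ and $k_\nu'$, this gives
\[
|U(x)-U(x')|\lesssim\sum_l\kappa_N(l)A_l .
\]
Furthermore,
\[
|Q(x)-Q(x')|\lesssim\frac{\sup|Q|}N\lesssim\frac{B_0+(S_bA)_0}N\le\frac{B_0}N+\sum_l\kappa_N(l)A_l .
\]
Apply these bounds on the interval $\Delta_{0,i}$ where $|Tf|$ attains the value $B_0$. We obtain
\[
B_0\le\mu_0^N(Tf)+cB_0/N+c\sum_l\kappa_N(l)A_l .
\]
Since $B_0<\infty$, \eqref{osc} follows for $N\ge2c$.
\end{proof}

Estimating signed averages of $f$ through its transform goes back to Sagher \cite{Sa}. Recovering $|f|$ from such averages on a fine grid, with an error that is later absorbed, is the method of \cite{To}. In Section~\ref{S4} it will matter that the loss in the next lemma is only a power of $N$.

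\begin{lemma}\label{invert}
Let $f$ be admissible and $\gamma>0$. For all $N\in\N$,
\begin{align}
L&\le A/N+\mu^N(f),\label{Lf}\\
L&\le A/N+c_{\alpha,\gamma}N^\gamma S_\gamma D.\label{LT}
\end{align}
\end{lemma}
\begin{proof}
Again take $n=0$, and write $I_i=\Delta_{0,i}=[t_i,t_i+1/N]$. We have $L_0\le N^{-1}\sum_i\sup_{I_i}|f|$ and $\sup_{I_i}|f|\le\inf_{I_i}|f|+\int_{I_i}|df|$. This proves \eqref{Lf}.

Fix $\varphi\in C_c^\infty(0,1)$ with $\varphi\ge0$ and $\int\varphi=1$, and let $\varphi_i(t)=N\varphi(N(t-t_i))$. Then $\sup_{I_i}|f|\le|\int f\varphi_i|+\int_{I_i}|df|$, whence
\[
L_0\le A_0/N+\max_i\Big|\int f\varphi_i\Big| .
\]
Since $\|\mathcal L^l\varphi_i\|_{L^1}\lesssim N^{2l}$, estimate \eqref{test} yields
\[
|H_\alpha\varphi_i(y)|\lesssim\min\{1,(N/y)^\gamma\}\le N^\gamma\min\{1,y^{-\gamma}\}.
\]
By Lemma~\ref{pars} and the substitution $y=1/x$,
\[
\Big|\int f\varphi_i\Big|\lesssim N^\gamma\int_0^\infty\min\{1,x^\gamma\}|Tf(x)|\frac{dx}x\lesssim N^\gamma(S_\gamma D)_0 .\qedhere
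\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Write $\M=\M_\varepsilon$ and $\omega=\omega_\varepsilon$. Since $\omega(m+l)\ge\omega(m)\omega(l)$, every nonnegative kernel $\kappa$ satisfies
\begin{equation}\label{conv}
\M\Big(\sum_l\kappa(l)\xi_{\cdot+l}\Big)\le\Big(\sum_l\frac{\kappa(l)}{\omega(l)}\Big)\M\xi .
\end{equation}
As $\min\{1,2^{lb}\}/\omega(l)=2^{-|l|\varepsilon}$, we have $\M S_b\xi\lesssim\M\xi$. Hence \eqref{dGM} gives
\[
\M A\le C_1\M L<\infty .
\]
For $N\ge2C_1$ we insert \eqref{Lf} and absorb the finite term $C_1\M A/N$. This gives $\M A\le2C_1\M\mu^N(f)$. In the same way, \eqref{LT} with $\gamma=b$ and $N=\lceil2C_1\rceil$, together with $D\le B$, gives
\[
\M A\le C_2\M B .
\]
On the other hand, \eqref{osc} and \eqref{conv} show that for $N\ge N_0$,
\[
\M B\le2\M\mu^N(Tf)+\delta_N\M A,\qquad\delta_N=c_{\alpha,b}\sum_l\frac{\kappa_N(l)}{\omega(l)} .
\]
We have $\kappa_N(l)\le\min\{1,2^{lb}\}$, and $\kappa_N(l)\to0$ as $N\to\infty$. By dominated convergence, $\delta_N\to0$. Choose $N\ge\max\{N_0,2C_1\}$ with $C_2\delta_N\le1/2$. Then $\M A\le4C_2\M\mu^N(Tf)$, and the last display gives the bound for $\M B$.
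\end{proof}

We now pass to norms. Let $0<q\le\infty$, and let $w=(w_n)$ be a positive sequence such that, for some $0<\eta\le b/2$,
\begin{equation}\label{wcond}
w_{n+l}\gtrsim\omega_\eta(l)\,w_n,\qquad n,l\in\Z .
\end{equation}
Put $\|\xi\|_w=\|(w_n\xi_n)\|_{\ell^q}$. Then $\|\xi_{\cdot+l}\|_w\lesssim\|\xi\|_w/\omega_\eta(l)$. The functional $\|\cdot\|_w^{\min\{1,q\}}$ is subadditive, and $\omega_\varepsilon(l)/\omega_\eta(l)=2^{-|l|(\eta-\varepsilon)}$. Summing geometric series, we get
\begin{equation}\label{hardy}
\|S_b\xi\|_w\lesssim\|\xi\|_w,\qquad\|\xi\|_w\le\|\M_\varepsilon\xi\|_w\lesssim\|\xi\|_w\quad(0<\varepsilon<\eta).
\end{equation}

\begin{corollary}\label{norm}
Assume \eqref{wcond}. Let $f\in GM_b$ be admissible with $L$ tame, and let $g$ be $f$ or $Tf$. Suppose that $\|\mu^N(g)\|_w\le\Gamma_NX$ for all $N\in\N$, where $X$ and the $\Gamma_N$ are finite. Then $\|A\|_w\lesssim X$. If $g=Tf$, then also $\|B\|_w\lesssim X$. The constants depend only on $\alpha,b,q,w,(\Gamma_N)$ and $C$.
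\end{corollary}
\begin{proof}
Choose $\varepsilon<\eta$, depending on $f$, such that $L$ is $\varepsilon$-tame. Theorem~\ref{key} and \eqref{hardy} give $\|A\|_w<\infty$. Therefore $L_n\le A_n=O(1/w_n)$, and $L$ is $\eta$-tame by \eqref{wcond}. Now apply Theorem~\ref{key} and \eqref{hardy} again with $\varepsilon=\eta/2$, which does not depend on $f$.
\end{proof}

The necessity part of Theorem~\ref{T3} requires general monotone functions with narrow spectrum.

\begin{lemma}\label{band}
For every $\rho>1$ there is a real-valued, bounded, continuous $f\in GM$, not identically zero and rapidly decreasing at infinity, such that $Tf$ is bounded and vanishes outside $[1,\rho]$.
\end{lemma}
\begin{proof}
We use the square of a classical infinite product, the Fourier transform of Rvachev's function:
\[
G(z)=\prod_{j\ge1}\Big(\frac{\sin2^{-j}z}{2^{-j}z}\Big)^2,\qquad E(z)=\int_0^\infty tG(t)\,dt-\int_0^z\zeta G(\zeta)\,d\zeta .
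\]
Both functions are even and entire. Since $|\sin z/z|\le e^{|\operatorname{Im}z|}\min\{1,1/|z|\}$, for every $l$ we have
\begin{equation}\label{PW}
G(z)=O\big((1+|z|)^{-l}e^{2|\operatorname{Im}z|}\big).
\end{equation}
By Cauchy's theorem, $E(z)=\int_0^\infty(z+t)G(z+t)\,dt$ for $\operatorname{Re}z\ge0$. Thus $E$ satisfies \eqref{PW} too. On $\R_+$ the function $E$ is positive and decreasing. Since $G(2x)=(\sin x/x)^2G(x)$,
\begin{equation}\label{Edec}
E(2x)=4\int_x^\infty tG(2t)\,dt\le4x^{-2}E(x),\qquad x>0 .
\end{equation}

Fix $0<\delta<1/2$ and put $f(x)=k(x)E(\delta x)$. Constants may now depend on $\delta$. The behaviour of $k$ at zero and at infinity gives $\int_{x/4}^{x/2}|k(t)|\,dt/t\asymp\min\{1,x^{a-1}\}$, so
\[
\int_{x/4}^{x/2}\frac{|f(t)|}t\,dt\gtrsim\min\{1,x^{a-1}\}\,E(\delta x/2).
\]
For $x\le1$ we have $\int_x^{2x}|f'|\lesssim x^{a-1}$. For $x\ge1$ we have $\int_x^{2x}|f'|\lesssim xE(\delta x)\lesssim E(\delta x/2)$, by \eqref{Edec}. Hence $f\in GM$ with $\lambda=4$.

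Next we show that $H_\alpha f(y)=0$ if $|y-1|>2\delta$, by Hankel's method of contour integration \cite[Ch.~XIII]{Wa}. Let $y_1=\max\{1,y\}$ and $y_2=\min\{1,y\}$. With $Y_\alpha$ the Bessel function of the second kind, put
\[
\Phi(z)=z\,(J_\alpha+iY_\alpha)(y_1z)\,J_\alpha(y_2z)\,E(\delta z),\qquad0\le\arg z\le\pi .
\]
For $x>0$ one has \cite[\S3.62]{Wa}
\[
J_\alpha(e^{i\pi}x)=e^{i\pi\alpha}J_\alpha(x),\qquad(J_\alpha+iY_\alpha)(e^{i\pi}x)=-e^{-i\pi\alpha}(J_\alpha-iY_\alpha)(x).
\]
Therefore $\Phi(x)+\Phi(-x)=2xJ_\alpha(x)J_\alpha(xy)E(\delta x)$. The function $\Phi$ is bounded near zero because $\alpha\ge-1/2$. For large $z$ in the closed upper half-plane \cite[Ch.~VII]{Wa},
\[
(J_\alpha+iY_\alpha)(z)=O(|z|^{-1/2}e^{-\operatorname{Im}z}),\qquad J_\alpha(z)=O(|z|^{-1/2}e^{\operatorname{Im}z}).
\]
As $y_1-y_2>2\delta$, it follows that $\Phi(z)=O(|z|^{-2})$ there. By Cauchy's theorem, $2y^{-1/2}H_\alpha f(y)=\int_\R\Phi=0$.

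Thus the continuous function $Tf$ vanishes outside $[(1+2\delta)^{-1},(1-2\delta)^{-1}]$. It remains to take $\delta$ small and to dilate $f$.
\end{proof}

\section{A priori bounds at zero and at infinity}\label{S4}
Admissibility gives no rate of decay at infinity. The next lemma obtains one from weak information about either $f$ or $Tf$. The point is to let $N$ in \eqref{LT} grow with the scale.

\begin{lemma}\label{apriori}
Let $f\in GM_b$ be admissible, and let $g$ be $f$ or $Tf$. If the sequence $\xi_n=\big(2^{-n}\int_{\Delta_n}|g|^r\big)^{1/r}$ is tame for some $r>0$, then $L$ is tame.
\end{lemma}
\begin{proof}
By H\"older's inequality we may assume $r\le1$. Let $\xi$ be $\varepsilon$-tame, and put $\sigma=r\varepsilon$ and $\gamma=a+b$. We have
\begin{equation}\label{interp}
L_n\le\xi_n^rA_n^{1-r}\quad\text{if }g=f,\qquad D_n\le\xi_n^rB_n^{1-r}\quad\text{if }g=Tf .
\end{equation}
Taking $N=\lceil2^{|n|\sigma/(2\gamma)}\rceil$ in \eqref{LT}, we also get
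\begin{equation}\label{varN}
L_n\lesssim2^{-|n|\sigma/(2\gamma)}A_n+2^{|n|\sigma/2}(S_\gamma D)_n .
\end{equation}

\emph{The case $n\ge0$.} Here $A_n$ and $B_n$ are bounded, by admissibility and \eqref{crude}. If $g=f$, then \eqref{interp} gives $L_n=O(2^{-n\sigma})$. If $g=Tf$, it gives $D_n=O(2^{-n\sigma})$. Moreover, $D_m=O(2^{-ma})$ for $m<0$ by \eqref{crude}. Since $\gamma>\max\{a,\sigma\}$, we get $(S_\gamma D)_n=O(2^{-n\sigma})$, and \eqref{varN} yields
\[
L_n=O(2^{-n\sigma/(2\gamma)}+2^{-n\sigma/2}).
\]
In both cases $L_n$ decays geometrically. Consequently $\sum_{n\ge0}A_n<\infty$, and $(S_bL)_0<\infty$ by the second part of \eqref{dGM}.

\emph{The case $n<0$.} By the first part of \eqref{dGM},
\[
A_n\lesssim(S_bL)_n\le2^{|n|b}(S_bL)_0=O(2^{|n|b}).
\]
If $g=f$, then \eqref{interp} gives $L_n=O(2^{|n|(b-\sigma)})$, as required.

Let $g=Tf$. We have $B_n=O(2^{|n|b})$. For $b\ge a$ this follows from \eqref{crude}. For $b<a$ it follows from the bounds on $A$ just obtained and from $B\lesssim S_aA$, which is \eqref{up} with $\nu=0$. Now \eqref{interp} gives $D_n=O(2^{|n|(b-\sigma)})$. Since $0<b-\sigma<\gamma$ and $\sum_{m\ge0}D_m<\infty$, the same bound holds for $(S_\gamma D)_n$. By \eqref{varN},
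\[
L_n=O\big(2^{|n|(b-\sigma/(2\gamma))}+2^{|n|(b-\sigma/2)}\big).
\]
Hence $L$ is tame.
\end{proof}

\begin{remark}\label{pairs}
Let $f_1$ and $f_2$ be admissible for orders $\alpha_1$ and $\alpha_2$. Define each of $A$, $L$, $B$, $D$, $\mu^N$, $\xi$ as the sum of the two corresponding sequences. If these sums satisfy \eqref{dGM}, then Theorem~\ref{key}, Corollary~\ref{norm} and Lemma~\ref{apriori} hold for them, with the same proofs. Indeed, \eqref{osc}, \eqref{Lf} and \eqref{LT} hold for each component with the same kernels, so they can be added. In the proof of Lemma~\ref{apriori}, one defines $\gamma$ with the larger value of $a$, and applies \eqref{interp} and the bounds for $B_n$ to each component.
\end{remark}

\section{Boas' problem}\label{S5}
\subsection{Lebesgue norms with power weights}
In this subsection and the next, we write
\[
s=1/p,\qquad w_n=2^{ns},\qquad\|g\|=\|x^{s-1/q}g\|_{L^q}.
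\]
Then \eqref{wcond} holds with $\eta=\min\{s,b-s\}$, and the sequence $(2^{-ns})$ is tame. Since $\|\xi_{\cdot+l}\|_w=2^{-ls}\|\xi\|_w$, the operator $S_\gamma$ is bounded with respect to $\|\cdot\|_w$ for every $\gamma>s$.

\begin{proof}[Proof of Theorem~\ref{T1}]
The left-hand side of \eqref{main} equals $\|Tf\|$. For every measurable $g$,
\begin{equation}\label{sandwich}
N^{-1/q}\|\mu^N(g)\|_w\lesssim\|g\|\lesssim\big\|\big(\sup\nolimits_{\Delta_n}|g|\big)\big\|_w .
\end{equation}
If $\|g\|<\infty$ and $r=\min\{1,q\}$, then $(2^{-n}\int_{\Delta_n}|g|^r)^{1/r}=O(2^{-ns})$. So by Lemma~\ref{apriori}, $L$ is tame as soon as one of $\|f\|$ and $\|Tf\|$ is finite. Corollary~\ref{norm} and \eqref{sandwich} now give
\begin{equation}\label{core}
\|f\|\asymp\|A\|_w\lesssim\|Tf\|\asymp\|B\|_w,
\end{equation}
whether or not these quantities are finite.

Let $\nu$ be the number of indices $j$ with $a_j\le s$. Then $a_\nu>s$, so $\|S_{a_\nu}A\|_w\lesssim\|A\|_w$. From \eqref{up}, \eqref{mom} and \eqref{sandwich} with $N=1$, we obtain
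\[
\|B\|_w\lesssim\|A\|_w+\sum_{j<\nu}\|P_jf\|\lesssim\|A\|_w+\|B\|_w .
\]
Together with \eqref{core}, this proves \eqref{main}.

For the second assertion we may assume $\|f\|<\infty$, so that $A_n=O(2^{-ns})$. If $a_j<s$, the moment $m_j=\int_0^\infty t^{a_j-1}f(t)\,dt$ converges absolutely, and
\[
\sup_{x\in\Delta_n}|P_jf(x)-m_jx^{-a_j}|\lesssim\sum_{l\ge0}2^{la_j}A_{n+l}.
\]
Hence $\|P_jf-m_jx^{-a_j}\|\lesssim\|A\|_w\asymp\|f\|$. Since $\|x^{-a_j}\|=\infty$, the norm $\|P_jf\|$ is finite if and only if $m_j=0$. In that case $\|P_jf\|\lesssim\|f\|$.
\end{proof}

For real-valued $GM$ functions, the case $s=a$, $q=\infty$ is closely related to the boundedness criterion of \cite{De19}.

\begin{remark}\label{sharp}
(a) Let $s=a_j$. Choose a real step function $g$ supported in $[1,2]$ such that $\int t^{a_i-1}g(t)\,dt$ equals $0$ for $i<j$ and $1$ for $i=j$. Put
\[
g_n(x)=4^{-ns}g(4^{-n}x),\qquad f=\sum_{0\le n<M}g_n-\sum_{M\le n<2M}g_n .
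\]
Then $f$ satisfies \eqref{GM} with constants independent of $M$, its moments $m_0,\dots,m_j$ vanish, and $\|f\|\asymp M^{1/q}$. However, $x^sP_jf(x)=n$ on $(2\cdot4^{n-1},4^n)$ for $1\le n\le M$, so $\|P_jf\|\gtrsim M^{1+1/q}$. Thus the sum in \eqref{main} cannot be omitted.

(b) Relation \eqref{main} fails for $s\le0$, where the sum is empty. For $f=\chi_{[1,2]}$ we have $yH_\alpha f(y)=K(2y)-K(y)$. By \eqref{Kasy}, $\|Tf\|=\infty$ unless $s=0$ and $q=\infty$. In that remaining case take $f=\sum_{n=1}^M\chi_{[r_n,2r_n]}$, with rationally independent $r_n\in[8^n,2\cdot8^n]$. The constants in \eqref{GM} do not depend on $M$, and $\|f\|=1$. By \eqref{Kasy} and Kronecker's theorem, $\|Tf\|\gtrsim M$.
\end{remark}

\subsection{Lorentz norms}
\begin{proof}[Proof of Theorem~\ref{T2}]
Write $F=H_\alpha f$. Since $s<1\le a$, Theorem~\ref{T1} and \eqref{core} give $\|f\|\asymp\|A\|_w\asymp\|B\|_w$.

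For every measurable $h$ and every fixed $c>0$, monotonicity of $h^*$ gives
\[
\|h\|_{L^{p,q}}\asymp\big\|\big(2^{n/p}h^*(c2^n)\big)\big\|_{\ell^q}.
\]
Also $h^*(2^n)\le\sum_{m\ge n}\sup_{\Delta_m}|h|$. It follows that $\|h\|_{L^{p,q}}\lesssim\|(2^{n/p}\sup_{\Delta_n}|h|)\|_{\ell^q}$, and likewise with $p'$ in place of $p$. Since $|F|\le2^{n+1}B_n$ on $\Delta_{-n-1}$, we obtain
\[
\|f\|_{L^{p,q}}\lesssim\|A\|_w,\qquad\|F\|_{L^{p',q}}\lesssim\|B\|_w .
\]

Conversely, the image of $\Delta_{n,i}$ under $x\mapsto1/x$ has length at least $2^{-n}/(4N)$. Therefore
\[
f^*\Big(\frac{2^n}{2N}\Big)\ge\mu_n^N(f),\qquad F^*\Big(\frac{2^{-n}}{8N}\Big)\ge2^n\mu_n^N(Tf).
\]
Hence $\|\mu^N(f)\|_w\le\Gamma_N\|f\|_{L^{p,q}}$ and $\|\mu^N(Tf)\|_w\le\Gamma_N\|F\|_{L^{p',q}}$, with $\Gamma_N$ independent of $f$.

If $f\in L^{p,q}$, then $f^*(t)=O(t^{-1/p})$, so $L_n\le2^{-n}\int_0^{2^n}f^*=O(2^{-ns})$. If $F\in L^{p',q}$, then $D_n\lesssim\int_0^{2^{-n}}F^*=O(2^{-ns})$. In either case $L$ is tame, by Lemma~\ref{apriori}. Corollary~\ref{norm} now bounds $\|A\|_w$ by a multiple of each of the two Lorentz norms.
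\end{proof}

\subsection{Lebesgue norms with general weights}
\begin{proof}[Proof of Theorem~\ref{T3}]
The left-hand side of \eqref{two} equals $\int|Tf|^q\widetilde u$. For a weight $h$ put
\[
\Omega_h(x)=\int_0^\infty\min\{1,(x/t)^{aq}\}\,h(t)\,dt .
\]
Note that $\Omega_h(cx)\asymp\Omega_h(x)$ for each fixed $c>0$.

(ii)$\Rightarrow$(i). This holds because \eqref{GM} implies \eqref{GMb} with $b=a$ and constant $C\lambda^a$.

(iii)$\Rightarrow$(ii). Take $b=a$ and $w_n^q=\int_{\Delta_n}v$. By (iii), $w_n^q\asymp\Omega_v(2^n)>0$, and there is $c>1$ such that
\[
X_n:=\sum_{m\le n}w_m^q\le cw_n^q,\qquad Z_n:=\sum_{m\ge n}2^{-maq}w_m^q\le c\,2^{-naq}w_n^q .
\]
Thus $X_{n-1}\le(1-1/c)X_n$ and $Z_{n+1}\le(1-1/c)Z_n$. Choose $0<\eta\le a/2$ with $1-1/c\le2^{-\eta q}$. Iterating, we find $w_{n+l}\gtrsim2^{l\eta}w_n$ for $l\ge0$ and $w_{n+l}\gtrsim2^{l(a-\eta)}w_n$ for $l\le0$. This is \eqref{wcond}.

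Each $\Delta_{n,i}$ contains an interval $[t,(1+\frac1{2N})t]$. By (iii), the integrals of $v$ and $\widetilde u$ over $\Delta_{n,i}$ are comparable to $w_n^q$, with constants depending on $N$. Hence, for $h=v$ and for $h=\widetilde u$,
\[
\Gamma_N^{-1}\|\mu^N(g)\|_w\le\Big(\int|g|^qh\Big)^{1/q}\lesssim\big\|\big(\sup\nolimits_{\Delta_n}|g|\big)\big\|_w .
\]
By \eqref{decay}, $L$ is tame. Corollary~\ref{norm} gives $(\int|f|^qv)^{1/q}\asymp\|A\|_w$. Together with \eqref{up} for $\nu=0$ and \eqref{hardy}, it also gives
\[
\|A\|_w\lesssim\Big(\int|Tf|^q\widetilde u\Big)^{1/q}\lesssim\|B\|_w\lesssim\|S_aA\|_w\lesssim\|A\|_w .
\]

(i)$\Rightarrow$(iii). The constants in \eqref{GM} are invariant under dilations. Thus, for $f$ as in (i), we have uniformly in $x>0$
\begin{equation}\label{dil}
\int_0^\infty|Tf(t/x)|^q\,\widetilde u(t)\,dt\asymp\int_0^\infty|f(t/x)|^qv(t)\,dt .
\end{equation}

Fix $\rho>1$. The functions $\chi_{[1,r]}$, $\sqrt\rho\le r\le\rho$, satisfy \eqref{GM} with $\lambda=4$ and a common constant $C$. Their transforms are $T\chi_{[1,r]}(t)=K(r/t)-K(1/t)$. We claim that
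\begin{equation}\label{aver}
\int_{\sqrt\rho}^\rho|K(rz)-K(z)|^q\,dr\asymp\min\{1,z^{aq}\},\qquad z>0 .
\end{equation}
The left-hand side is continuous, and it is positive because $K$ is not constant on any interval. For small $z$, the claim follows from $K(z)=c_0z^a/a+O(z^{a+2})$. For large $z$, it follows from \eqref{Kasy} and from
\[
\min_{|c|\le1}\int_0^{2\pi}|\sin t-c|^q\,dt>0 .
\]
Now put $f=\chi_{[1,r]}$ in \eqref{dil} and integrate in $r$. By \eqref{aver},
\[
\int_x^{\sqrt\rho\,x}v\lesssim\Omega_{\widetilde u}(x)\lesssim\int_x^{\rho x}v .
\]
Since $\rho>1$ was arbitrary, we conclude that
\begin{equation}\label{half}
\int_x^{\rho x}v\asymp\Omega_{\widetilde u}(x)\qquad\text{for every }\rho>1 .
\end{equation}

Next, let $f$ be the function from Lemma~\ref{band}. It satisfies \eqref{decay}, and $|f|$ is bounded below by a positive constant on some interval $[t_1,t_2]\subset\R_+$. By \eqref{dil} and \eqref{half},
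\[
\Omega_{\widetilde u}(x)\gtrsim\int_x^{\rho x}\widetilde u\gtrsim\int_0^\infty|Tf(t/x)|^q\,\widetilde u(t)\,dt\gtrsim\int_{t_1x}^{t_2x}v\asymp\Omega_{\widetilde u}(x).
\]
Thus $\int_x^{\rho x}\widetilde u\asymp\int_x^{\rho x}v\asymp\Omega_{\widetilde u}(x)$. Finally, the case $\rho=2$ and a dyadic decomposition give $\Omega_{\widetilde u}\asymp\Omega_v$. This proves (iii).
\end{proof}

\begin{remark}\label{muck}
Suppose that (iii) holds and that, for some $\tau>0$, both $h=v$ and $h=\widetilde u$ satisfy
\[
\sup_n\Big(2^{-n}\int_{\Delta_n}h\Big)\Big(2^{-n}\int_{\Delta_n}h^{-\tau}\Big)^{1/\tau}<\infty,
\]
as Muckenhoupt weights do. Then \eqref{two} holds for all admissible $f\in GM_a$. Indeed, with $1/r=1/q+1/(\tau q)$, H\"older's inequality gives
\[
\Big(2^{-n}\int_{\Delta_n}|g|^r\Big)^{1/r}\lesssim w_n^{-1}\Big(\int|g|^qh\Big)^{1/q}.
\]
By \eqref{wcond} and Lemma~\ref{apriori}, $L$ is tame whenever one side of \eqref{two} is finite. For admissible $f$, this was the only use of \eqref{decay} in the proof of (ii).
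\end{remark}

\subsection{The Fourier transform}
\begin{proof}[Proof of Corollary~\ref{C1}]
Let $f_1=(f_++f_-)/2$ and $f_2=(f_+-f_-)/2$, with orders $\alpha_1=-1/2$ and $\alpha_2=1/2$. For $y>0$,
\[
\widehat f(\pm y)=\sqrt{2\pi}\,\big(H_{-1/2}f_1(y)\pm iH_{1/2}f_2(y)\big).
\]
For complex numbers, $|z_1+z_2|+|z_1-z_2|\asymp|z_1|+|z_2|$. Hence each norm of $f$ or $\widehat f$ in the statement is equivalent to the sum of the corresponding norms of the two components. For the same reason, the summed sequences of Remark~\ref{pairs} satisfy \eqref{dGM}.

By that remark, \eqref{core} holds for the sums. The remaining steps in the proofs of \eqref{main} and Theorem~\ref{T2} then apply, with \eqref{up} and \eqref{mom} used for each component. The exponents $a_j$ are $1,3,5,\dots$ for $f_1$ and $2,4,6,\dots$ for $f_2$. Finally, $\int_{-x}^xt^{l-1}f$ equals $2\int_0^xt^{l-1}f_1$ for odd $l$ and $2\int_0^xt^{l-1}f_2$ for even $l$.
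\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
With $h(t)=t^{(d-1)/2}f_0(t)$, we have $|y|^{(d-1)/2}\widehat f(y)=(2\pi)^{d/2}H_{d/2-1}h(|y|)$; see \cite[Ch.~IV, Theorem~3.3]{StW}. Apply Theorem~\ref{T1} to $h$ with $1/p=\beta+\frac{d+1}2-\frac dq$, and pass to polar coordinates. Here $a_j=\frac{d+1}2+2j$, so $a_j\le1/p$ means $2j\le\beta-d/q$.
\end{proof}

\end{document}
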